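\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Stable minimal surfaces which embed \\ in no covering space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Hy}{\mathbb H^3}
\newcommand{\B}{\mathbb B}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb C)}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\area}{area}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed hyperbolic $3$-manifold. An incompressible surface of least area in $M$ is known to lift to an embedding in a finite cover. We show that this fails for stable minimal surfaces in every $M$: there is always a closed quasifuchsian stable minimal surface whose lift to $\Hy$ meets itself. We also find such surfaces in quasifuchsian manifolds of every genus, with maximal principal curvature arbitrarily close to $1$, and in the homotopy class of the fiber of a random mapping torus.
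\end{abstract}

\section{Introduction}

Let $f:S\to M$ be an immersion of a closed orientable surface of genus $g\ge2$ into a complete orientable hyperbolic $3$-manifold, and let $\wt f:\wt S\to\Hy$ be its lift to the universal covers. We call $f$ {\it incompressible} if it is $\pi_1$-injective, and we call an incompressible $f$ {\it self-crossing} if $\wt f$ is not injective. A self-crossing surface cannot be made embedded by passing to covers of $S$ and $M$. Conversely, if $M$ is closed and $\wt f$ is injective, then $f$ lifts to an embedding in a finite cover of $M$, by Agol's separability theorem \cite{Ag}. When $f$ is a homotopy equivalence, self-crossing just means not embedded.

We are concerned with the following problem: {\it can an incompressible minimal surface in a hyperbolic $3$-manifold be self-crossing, and can it be so while being stable?} Two classical theorems exclude this under additional hypotheses. Write $\kappa(f)$ for the maximum of the absolute values of the principal curvatures of $f$.

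\begin{thm}[Freedman--Hass--Scott \cite{FHS}]\label{fhs}
If $f$ is incompressible and has least area in its homotopy class, then $\wt f$ is an embedding.
\end{thm}

\begin{thm}[Uhlenbeck \cite{Uh}]\label{uhl}
If $f$ is minimal and $\kappa(f)\le1$, then $f$ is incompressible and $\wt f$ is an embedding.
\end{thm}

A homotopy class may well contain several minimal surfaces. Examples in quasifuchsian manifolds were given by Anderson \cite{An} and Wang \cite{Wa}, and Huang and Wang \cite{HW} obtained arbitrarily many; see also Hass \cite{Has}. The surfaces constructed in these papers are embedded. We know of no earlier self-crossing example, although we also know of no place where the problem is posed explicitly. Our main theorem answers it for every closed manifold.

\begin{thm}\label{main}
Every closed orientable hyperbolic $3$-manifold $M$ admits an incompressible stable minimal immersion $f:S\to M$, with $f_*(\pi_1(S))$ quasifuchsian, which is self-crossing.
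\end{thm}

The proof gives no control on the genus or on the curvature. If the manifold is allowed to vary, a second construction controls both. It shows that the constant $1$ in Theorem \ref{uhl} is the exact threshold for embeddedness in each genus.

\begin{thm}\label{genus}
Let $g\ge2$, $r\ge1$ and $\eps>0$. There is a quasifuchsian manifold $N$ of genus $g$ with $r$ strictly stable minimal immersions $f:S\to N$ of different areas, each of which is a homotopy equivalence, is self-crossing, and satisfies $\kappa(f)<1+\eps$.
\end{thm}

The second construction is stable under deformation of the holonomy, which leads to the following statements; see Theorems \ref{disc} and \ref{random}.

\begin{cor}
\begin{enumerate}
\item For every $\eps>0$, some quasicircle is the asymptotic boundary of a complete stable minimal disc in $\Hy$ which is not embedded and has $\kappa<1+\eps$.
\item With probability tending to $1$, the fiber of a random mapping torus of genus $g$ is homotopic to a self-crossing stable minimal surface.
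\end{enumerate}
\end{cor}

Several ideas in the proofs come from earlier work. The closest precedent is Euclidean: Hall \cite{Hal} found a Jordan curve on the round sphere in $\mathbb R^3$ which bounds a non-embedded stable minimal disc. Like his example, the one in \S 3 has sheets which cross and are connected by a narrow band. We use a double cover in place of the bridge principle. Catenoids serve as barriers in quasifuchsian manifolds in \cite{Wa}. Proposition \ref{approx} is in the spirit of the combination theorems of Gitik \cite{Gi} and Baker and Cooper \cite{BC}. The proof of Theorem \ref{genus} rests on the wrapping construction of Anderson and Canary \cite{AC}. Carrying a geometric structure on a wrapped surface through Dehn filling is the method applied to projective structures by McMullen \cite{Mc} and Ito \cite{It}. Closing up cusped surfaces by annuli spun around a cusp goes back at least to \cite{CLR}.

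Section 2 collects the results we quote and a perturbation lemma. Theorem \ref{main} is proved in section 3 and Theorem \ref{genus} in section 4. These two sections are independent, and each starts with an outline. Section 5 contains the corollaries.

\section{Preliminaries}

\subsection{Kleinian groups}

We regard $\B=\Hy\cup S^2$ as the closed unit ball and give $S^2$ the chordal metric. The limit set and the region of discontinuity of a Kleinian group $G$ are written $\Lambda(G)$ and $\Omega(G)$. By a {\it quasifuchsian group} we mean a quasiconformal deformation of a torsion-free cocompact Fuchsian group. Then $\Lambda(G)$ is a Jordan curve and $(\B\sm\Lambda(G))/G\cong S\times[-1,1]$.

The next statement combines the Ahlfors finiteness theorem with Maskit's classification of groups with a simply connected invariant component; see \cite{Ma}.

\begin{thm}[Ahlfors, Maskit]\label{comp}
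Let $H$ be a finitely generated, torsion-free Kleinian group without parabolic elements. Suppose that $\Lambda(H)$ is connected and $\Omega(H)$ is disconnected. Then the stabilizer of any component $\Omega$ of $\Omega(H)$ is quasifuchsian, with limit set $\partial\Omega$.
\end{thm}

\begin{thm}\label{kma}
Let $\Gamma<\psl$ be a torsion-free cocompact lattice.
\begin{enumerate}
\item {\rm (Kahn--Markovic \cite{KM}; in this form, \cite[Theorem 1.1]{CF})} Any two disjoint closed round discs in $S^2$ are separated by the limit set of a quasifuchsian subgroup of $\Gamma$.
\item {\rm (Agol \cite{Ag})} Every quasifuchsian subgroup of $\Gamma$ is an intersection of subgroups of finite index.
\end{enumerate}
\end{thm}

\subsection{Minimal surfaces}

Let $u:\wt S\to\Hy$ be an immersion which is equivariant for a representation $\rho:\pi_1(S)\to\psl$, not necessarily discrete. Its metric, second fundamental form $A$ and mean curvature $\operatorname{tr}A$ descend to $S$, as does the Jacobi operator
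$$L=-\Delta+2-|A|^2 .$$
A minimal immersion is {\it stable} if the first eigenvalue of $L$ on $S$ is non-negative, and {\it strictly stable} if it is positive. Strict stability is equivalent to the existence of a function $\psi>0$ with $L\psi>0$.

We use the existence theorem of Schoen and Yau \cite{SY} and Sacks and Uhlenbeck \cite{SU}, under the boundary condition of Meeks and Yau \cite{MY}; see also \cite[\S\S 5--6]{HS}.

\begin{thm}\label{exist}
Let $W$ be a compact orientable Riemannian $3$-manifold whose boundary consists of smooth faces of non-negative inward mean curvature, meeting at interior angles less than $\pi$. Let $u:S\to W$ be $\pi_1$-injective. Among the maps inducing the same homomorphism as $u$ up to conjugacy, there is one of least area, and it is a minimal immersion.
\end{thm}

\subsection{Catenoids}

We need two of the minimal surfaces described by Mori \cite{Mo} and by do Carmo and Dajczer \cite{dCD}.

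A {\it spherical catenoid} is an embedded minimal annulus of revolution asymptotic to two disjoint circles. We call the closure in $\B$ of the side containing the axis a {\it pin}. A pin is an unknotted $1$-handle, and meets $S^2$ in two disjoint round discs, its {\it feet}. The closure of its complement is a solid torus, which meets each half-plane bounded by the axis in a meridian disc. The complement of a pin contains a half-space, so every half-space contains a pin.

For the second surface, use the upper half-space $\{(x+iy,t):t>0\}$ and set
$$Y(\sigma)=\int_0^\sigma\frac{\xi^2\,d\xi}{\sqrt{1-\xi^4}},\qquad \omega=Y(1).$$
The {\it parabolic catenoid} $\mathcal C_h$ of height $h$ is the smooth arch formed by the two legs
$$y=hY(t/h),\qquad y=2\omega h-hY(t/h)\qquad(0<t\le h).$$
Its principal curvatures are $\pm k$, where $k=t^2/h^2$. If $s$ denotes signed distance from the top of the arch, then $k=1/\cosh 2s$ and the metric is $ds^2+h^{-2}\cosh(2s)\,dx^2$. Hence $\Delta k=k''+\tanh(2s)k'=2k-6k^3$, and
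\begin{equation}\label{super}
L(1+k)=2-2k^2+4k^3\ge 52/27 .
\end{equation}
All the $\mathcal C_h$ are congruent, and $A$, $k$ and their covariant derivatives are bounded.

\subsection{Perturbation of almost minimal surfaces}

\begin{lem}\label{pert}
Let $u_n:\wt S\to\Hy$ be $\rho_n$-equivariant immersions such that $A_n$ and each of its covariant derivatives are uniformly bounded, and $\|\operatorname{tr}A_n\|_{C^1}\to0$. Suppose that there are $\lambda>0$ and functions $\psi_n\ge1$ on $S$, with uniformly bounded $C^2$ norms, such that $L_n\psi_n\ge\lambda$. Then for large $n$ there is a function $v_n$ on $S$ whose normal graph over $u_n$ is a strictly stable minimal immersion, and $\|v_n\|_{C^2}\to0$.
\end{lem}

\begin{proof}
Near each point, $u_n$ is a graph over a disc of fixed radius in the tangent plane, with uniform bounds on all derivatives. We measure H\"older norms in these charts, and $C$ denotes constants independent of $n$.

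If $v/\psi_n$ has a positive maximum $\mu$, then at the maximum point $L_nv\ge\mu L_n\psi_n\ge\mu\lambda$. Applying this to $\pm v$ gives $\sup|v|\le C\sup|L_nv|$. Thus $L_n$ is invertible, and the Schauder estimates give $\|L_n^{-1}w\|_{2,\alpha}\le C\|w\|_{0,\alpha}$.

The normal graph of a small function $v$ has mean curvature $\operatorname{tr}A_n-L_nv+E_n(v)$, where $E_n(0)=0$ and
$$\|E_n(v)-E_n(w)\|_{0,\alpha}\le C(\|v\|_{2,\alpha}+\|w\|_{2,\alpha})\|v-w\|_{2,\alpha}.$$
For large $n$, the map $v\mapsto L_n^{-1}(\operatorname{tr}A_n+E_n(v))$ is therefore a contraction of a ball in $C^{2,\alpha}$ whose radius tends to $0$. Let $v_n$ be its fixed point. The Jacobi operator $L_n'$ of the graph satisfies $L_n'\psi_n=L_n\psi_n+o(1)>0$.
\end{proof}

\begin{lem}\label{open}
Let $f:\wt S\to\Hy$ be a $\rho$-equivariant strictly stable minimal immersion, and let $\rho_n\to\rho$. For large $n$ there are $\rho_n$-equivariant strictly stable minimal immersions which converge to $f$ in $C^2$ on compact sets.
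\end{lem}

\begin{proof}
View $\Hy$ as a hyperboloid in $\mathbb R^{3,1}$. Choose a smooth, compactly supported $\theta\ge0$ on $\wt S$ whose $\pi_1(S)$-translates sum to $1$. Let $u_n(p)$ be the radial projection to $\Hy$ of
$$\sum_{\gamma\in\pi_1(S)}\theta(\gamma^{-1}p)\,\rho_n(\gamma)f(\gamma^{-1}p).$$
Then $u_n$ is $\rho_n$-equivariant and tends to $f$ smoothly on compact sets. Apply Lemma \ref{pert}, taking for every $\psi_n$ a fixed first eigenfunction of the Jacobi operator of $f$.
\end{proof}

\section{Proof of the main theorem}

Let $M=\Hy/\Gamma$. The plan is to force a minimal surface into position with three pins $T_0,T_1,T_2$. In \S 3.1 we choose the pins and a Jordan curve $J$. In the double cover of the complement of $T_0$, a lift of $J$ bounds a disc which avoids one lift of $T_1$ and one lift of $T_2$. In \S 3.2 we find a quasifuchsian subgroup of $\Gamma$ whose limit set is close to $J$. In \S 3.3 we copy the configuration into a quasifuchsian manifold and minimize area in the double cover. Finally, \S 3.4 shows that if the projection of the minimizer were embedded, it would separate $T_0$ from $T_1\cup T_2$ in a way that the choice of $J$ forbids.

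\subsection{Three pins and a Jordan curve}

Given a pin $T_0$, let $X$ be the solid torus $\ov{\B\sm T_0}$ and let $p:\wh X\to X$ be its connected double cover.

\begin{lem}\label{model}
There are disjoint pins $T_0,T_1,T_2$ and a smooth Jordan curve $J$, dividing $S^2$ into closed discs $D^+$ and $D^-$, with the following properties.
\begin{enumerate}
\item The feet of $T_0$ lie in $\inte D^+$, and those of $T_1$ and $T_2$ lie in $\inte D^-$.
\item There are lifts $\wh D^-,\wh T_1,\wh T_2$ to $\wh X$ such that all four feet of $\wh T_1$ and $\wh T_2$ lie in $\wh D^-$, and $\wh J=\partial\wh D^-$ is null-homotopic in $\wh X\sm(\wh T_1\cup\wh T_2)$.
\item Some loop $\ell\subset T_0\cup\inte D^+$ is not null-homotopic in $\B\sm(T_1\cup T_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $T_1$ and $T_2$ in half-spaces with disjoint closures, so that $\pi_1(\B\sm(T_1\cup T_2))$ is free on two meridians $a,b$. The complement of the four feet in $S^2$ has standard generators $\alpha_1,\dots,\alpha_4$ which map to $a,a^{-1},b,b^{-1}$. Let $J_0$ be the image of the simple closed curve $\alpha_1\alpha_2$ under the Dehn twist about $w=\alpha_2\alpha_3$. It still separates the feet of $T_1$ from those of $T_2$, and it represents
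$$\alpha_1w\alpha_2w^{-1}\ \longmapsto\ ba^{-1}b^{-1}a\neq1 .$$

Choose a small half-space around a point of $J_0$, with closure disjoint from $T_1\cup T_2$, and a pin $T_0$ inside it. Some half-plane bounded by the axis of $T_0$ lies in this half-space. Let $E$ be the corresponding meridian disc of $X$. Then $e=E\cap S^2$ is an arc joining the feet of $T_0$. After an isotopy near $T_0\cup e$, the curve $J_0$ crosses one foot, runs along $e$, crosses the other foot, and does not otherwise meet $T_0$. Let $D^+$ be a thin regular neighborhood in $S^2$ of the union of the two feet and $\ov{J_0\sm e}$. This is a disc, and (1) holds. Pushing $e$ across $E$ onto $T_0$ turns $J_0$ into a loop $\ell$ as in (3).

The arc $e\cap D^-$ divides $D^-$ into two discs $D_1,D_2$, where $D_i$ contains both feet of $T_i$. The space $\wh X$ consists of two copies $X_1,X_2$ of the ball obtained by cutting $X$ along $E$, and a path changes copy whenever it crosses $E$. So there is a lift $\wh D^-=\wh D_1\cup\wh D_2$ with $\wh D_i\subset\partial X_i$. Let $\wh T_i$ be the copy of $T_i$ in $X_i$. The disc complementary to $\wh D_i$ in the sphere $\partial X_i$ meets neither $\wh T_1$ nor $\wh T_2$. Hence $\partial\wh D_1$ and $\partial\wh D_2$ are null-homotopic in $\wh X\sm(\wh T_1\cup\wh T_2)$, and so is their product $\wh J$.
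\end{proof}

\subsection{Limit sets near a given Jordan curve}

\begin{prop}\label{approx}
Let $K^+$ and $K^-$ be disjoint closed discs in $S^2$ with smooth boundaries. Then $\Gamma$ has a quasifuchsian subgroup $G$ whose limit set is disjoint from $K^+\cup K^-$ and separates $K^+$ from $K^-$.
\end{prop}

The discs need not be round. We will build $\Lambda(G)$ from many small quasicircles, and the next lemma keeps them from spreading. A family of sets is {\it connected} if its intersection graph is connected.

\begin{lem}\label{chain}
Let $\mathcal F$ be a family of compact subsets of $S^2$ of positive diameter, colored with $k$ colors. Suppose that distinct members $Z,Z'$ of the same color satisfy
\begin{equation}\label{sep}
\dist(Z,Z')>6k^2\min(\diam Z,\diam Z').
\end{equation}
If the members of a finite connected subfamily have diameter at most $d$, then their union has diameter at most $3kd$.
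\end{lem}

\begin{proof}
We use induction on the size of the subfamily, and may assume that $d$ is the largest diameter of a member. Call a member {\it big} if its diameter exceeds $d/(3k)$. By induction, a connected set of members which are not big has union of diameter at most $d$.

Join two given points of the union by a chain of distinct members. Suppose that the chain contains $k+1$ big members. Two of the first $k+1$ have the same color. Between them lie at most $k-1$ big members and at most $k$ runs of other members, so they are within distance $(2k-1)d$. This contradicts \eqref{sep}. Hence the chain consists of at most $k$ big members and $k+1$ runs, and the two points are within distance $(2k+1)d\le3kd$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Cover a Jordan curve separating $K^+$ from $K^-$ by finitely many small round discs, such that the concentric closed discs of twice the radius miss $K^\pm$. By Theorem \ref{kma} (1), each small disc is surrounded, within the larger one, by the limit set $\Lambda_i$ of a quasifuchsian group $G_i<\Gamma$. Any path from $K^+$ to $K^-$ meets $\bigcup\Lambda_i$. Since $S^2$ is unicoherent, one component of this union already separates $K^+$ from $K^-$. Discarding the others, we have a connected union $\Lambda_1\cup\dots\cup\Lambda_k$ which separates. Let $\eta>0$ be its distance from $K^+\cup K^-$.

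Let $C_i$ be the convex hull of $\Lambda_i$, and let $R$ be large. As $C_i/G_i$ is compact, the elements $\gamma\in\Gamma\sm G_i$ with $\dist(C_i,\gamma C_i)\le R$ form finitely many double cosets of $G_i$. By Theorem \ref{kma} (2), some subgroup $\Gamma_i\supset G_i$ of finite index contains none of them. Put $\Gamma'=\bigcap\Gamma_i$, and let $\mathcal F$ be the family of all $\Gamma'$-translates of the $\Lambda_i$. Color each member by an index $i$ for which it is a $\Gamma'$-translate of $\Lambda_i$. Distinct $\Gamma'$-translates of $C_i$ are more than $R$ apart. For large $R$ this has two consequences.
\begin{itemize}
\item Every member other than $\Lambda_1,\dots,\Lambda_k$ has diameter less than $\eta/(6k)$, because its hull is far from the center of $\B$.
\item Inequality \eqref{sep} holds. Indeed, if $z\in Z$ and $0<d\le\diam Z$, then the hull of $Z$ passes within a universal distance of the point $(1-d/4)z$. So if \eqref{sep} fails, the distance between the two hulls is bounded in terms of $k$.
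\end{itemize}

Let $\mathcal Z$ be the component of the intersection graph of $\mathcal F$ which contains $\Lambda_1,\dots,\Lambda_k$, and let $\Lambda$ be the closure of the union of its members. Any other member of $\mathcal Z$ is joined to $\bigcup\Lambda_i$ by a chain of members of diameter less than $\eta/(6k)$. By Lemma \ref{chain}, $\Lambda$ lies within distance $\eta/2$ of $\bigcup\Lambda_i$. Thus $\Lambda$ is connected, misses $K^\pm$, and separates them.

Let $H<\Gamma'$ be the stabilizer of $\mathcal Z$. The set $\Lambda$ is closed and $H$-invariant, and each member of $\mathcal Z$ is the limit set of its stabilizer in $H$. Hence $\Lambda(H)=\Lambda$.

The hulls of the members of $\mathcal F$ form a locally finite family, each has cocompact stabilizer in $\Gamma'$, and the hulls of intersecting members come arbitrarily close to each other. It follows that $\Gamma'$ has finitely many orbits of vertices and of edges in the intersection graph, and so does $H$ in the connected graph $\mathcal Z$. The vertex stabilizers are finitely generated, and therefore $H$ is finitely generated.

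By Theorem \ref{comp}, we may take for $G$ the stabilizer of the component of $\Omega(H)$ containing $K^+$.
\end{proof}

\subsection{Minimizing area in a double cover}

Fix the configuration of Lemma \ref{model}. Let $V$ be a thin open regular neighborhood of $J$ in $\B$, whose closure misses the pins and $\ell$. Put $Q=\B\sm V$ and $K^\pm=Q\cap D^\pm$. The frontier of $Q$ is an annulus. The cover $p$ is trivial over $\ov V$; let $\wh V$ be the lift of $V$ containing $\wh J$.

Let $G$ be given by Proposition \ref{approx}. Then $Q$ is a compact subset of $\B\sm\Lambda(G)$. Identify the latter space $G$-equivariantly with $P\times[-1,1]$, where $P=P\times\{0\}$ is a plane and $K^\pm\subset P\times\{\pm1\}$. Choose a closed disc $\Delta\subset P$ containing $P\cap Q$ in its interior.

The loop $\partial\Delta$ lies in $V$. Its lift to $\wh V$ is homotopic in $\wh V$ to a power of $\wh J$. By Lemma \ref{model} (2), it bounds a singular disc $\wh\Delta'$ in $\wh X\sm(\wh T_1\cup\wh T_2)$, which we push into the interior of $\wh X$. Put $\Delta'=p(\wh\Delta')$. Choose also a vertical arc $\nu=\{z\}\times[-1,1]$ disjoint from $Q\cup\Delta\cup\Delta'$.

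The group $G$ is residually finite and acts properly on $\B\sm\Lambda(G)$. So it has a subgroup $G'$ of finite index such that the compact set
$$Q'=Q\cup\Delta\cup\Delta'\cup\nu$$
injects into $\ov N=(\B\sm\Lambda(G))/G'$. We identify $Q'$ with its image, and write $N=\Hy/G'$ and $S=P/G'$.

Attach a copy of the closure of $\ov N\sm Q$ to each of the two frontier annuli of $p^{-1}(Q\cap X)$. The result is a double cover
$$q:\wh N\to\ov N\sm\inte T_0 ,$$
where the interior is taken relative to $\ov N$. The copy attached on the side of $\wh V$ will be called the {\it first sheet}. Over $Q'\sm Q$ both $p$ and $q$ are trivial. By matching $\wh V$ with the first sheet, we identify the two covers over $Q'\cap X$. In particular $\wh T_1$, $\wh T_2$ and $\wh\Delta'$ lie in $\wh N$.

Define $u:S\to\wh N$ by lifting $S\sm\inte\Delta$ to the first sheet and mapping $\Delta$ by $\wh\Delta'$. Then $u$ misses $\wh T_1\cup\wh T_2$. Since $\Hy$ is contractible, $q\circ u$ is homotopic in $N$ to the inclusion of $S$.

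Let $C\subset N$ be a compact neighborhood of the convex core with smooth, strictly convex boundary. Replacing it by a larger parallel domain, we may assume that it contains $q(u(S))$ and that $\partial C$ is transverse to the three catenoids. Let $W$ be the component of
$$q^{-1}(C\sm\inte T_0)\sm\inte(\wh T_1\cup\wh T_2)$$
containing $u(S)$, with the pulled-back hyperbolic metric. Each face of $W$ is strictly convex or minimal, and the interior angles are less than $\pi$. The map $u$ is $\pi_1$-injective in $W$, because $q\circ u$ is so in $N$. Theorem \ref{exist} gives a minimal immersion $\wh f:S\to W$ of least area.

By the maximum principle, $\wh f$ does not touch the strictly convex faces. If it touched a catenoid, its image would lie in that catenoid, which is impossible for an immersed closed surface. So $\wh f(S)\subset\inte W$, and
$$f=q\circ\wh f:S\to N$$
is a stable minimal immersion and a homotopy equivalence.

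\subsection{The minimizer is not embedded}

Let $\wh\nu$ be the lift of $\nu$ to the first sheet. It meets $u(S)$ exactly once, transversely. The manifold $\ov N\sm\inte T_0$ is irreducible, since $\ov N$ is irreducible and $T_0$ is connected and meets $\partial\ov N$. Hence $\pi_2(\wh N)=0$, so $\wh f$ is homotopic to $u$ in $\wh N$. Consequently $\wh f$ has odd intersection number with $\wh\nu$.

Suppose that $f$ is an embedding. An embedded incompressible closed surface in $S\times[-1,1]$ is isotopic to a level. So $f(S)$ divides $\ov N$ into two products $N^+\supset K^+$ and $N^-\supset K^-$. The pin $T_0$ misses $f(S)$ and has its feet in $K^+$, and therefore it is disjoint from $N^-$. Since $N^-$ deformation retracts to $f(S)$, it lifts homeomorphically to a submanifold $\wh N^-\subset\wh N$ with frontier $\wh f(S)$.

By the parity found above, $\wh N^-$ contains exactly one endpoint of $\wh\nu$, necessarily the one over $S\times\{-1\}$. The component of $q^{-1}(S\times\{-1\})$ through this endpoint contains the lift of $K^-$ in $\wh D^-$, by the definition of the first sheet. So it contains the feet of $\wh T_1$ and $\wh T_2$. As these pins miss $\wh f(S)$, they lie in $\wh N^-\sm\wh f(S)$. Projecting, we find that $T_1$ and $T_2$ are disjoint from $N^+$.

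The preimage of $N^+$ in $\B\sm\Lambda(G)$ is simply connected. It misses $T_1\cup T_2$ and contains $T_0\cup K^+$, hence the loop $\ell$. This contradicts Lemma \ref{model} (3).

Thus $f$ is not injective. Since $f_*$ is an isomorphism onto $G'$, neither is $\wt f$. Composing $f$ with the covering $N\to M$ proves Theorem \ref{main}. \qed

\section{Examples in every genus}

Fix $S$, $r$ and $\eps$. Let $\mathcal U$ be the set of representations $\pi_1(S)\to\psl$ which admit $r$ equivariant strictly stable minimal immersions $\wt S\to\Hy$, inducing different areas on $S$, each with $\kappa<1+\eps$ and with a transverse double point. By Lemma \ref{open}, $\mathcal U$ is open. It is invariant under automorphisms of $\pi_1(S)$ and under conjugation by all isometries of $\Hy$.

\begin{prop}\label{fiber}
The set $\mathcal U$ contains the fiber representation of a closed hyperbolic mapping torus of $S$.
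\end{prop}

A fiber representation is a limit of quasifuchsian representations, by Thurston \cite{Th2}. So Theorem \ref{genus} follows from this proposition and the openness of $\mathcal U$.

To prove the proposition we start in a cusped manifold, where we join totally geodesic pairs of pants by parabolic catenoids which wrap many times around the cusps. The lift of the resulting surface crosses its translate by a power of a meridian $\delta$. After Dehn filling, $\delta$ becomes an element of the surface group, and this crossing becomes a self-crossing.

\subsection{A cusped manifold and its fillings}

Let $c_1,\dots,c_{3g-3}$ be a pants decomposition of $S$. Let $\phi$ be a pseudo-Anosov map such that no $\phi(c_i)$ is isotopic to any $c_j$. Remove the curves $c_i$ from one fiber of the mapping torus of $\phi$. Call the result $M_\infty$, and let $F$ be what remains of that fiber.

The manifold $M_\infty$ is irreducible, and it is not Seifert fibered since it has a hyperbolic filling. An incompressible torus in minimal position meets $F$ in curves parallel to the $c_i$, which cut it into annuli in $S\times[0,1]$. By the choice of $\phi$, no annulus joins the two ends. So each is parallel to a neighborhood of some $c_i$ in one end, and the torus is peripheral. By Thurston's hyperbolization theorem, $M_\infty=\Hy/\Gamma_\infty$ is hyperbolic of finite volume.

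Let $\gamma_i$ be the longitude of $c_i$ determined by the fiber, and let $\delta_i$ be a meridian. Filling all cusps along the slopes $\delta_i\gamma_i^{-n}$ gives a manifold $M_n$. It is the mapping torus of $\phi$ composed with powers of the twists about the $c_i$, and its fiber is $F$ completed by an annulus in each new solid torus. By Thurston's Dehn filling theorem \cite{Th1}, $M_n$ is hyperbolic for large $n$. The induced representations $\chi_n:\Gamma_\infty\to\psl$ can be chosen to converge to the identity, and they satisfy
\begin{equation}\label{fill}
\chi_n(\delta_i)=\chi_n(\gamma_i)^n .
\end{equation}

\subsection{Wrapped minimal surfaces}

Each component of $F$ is an incompressible thrice-punctured sphere, so it is isotopic to a totally geodesic one, by Adams \cite{Ad}. Choose disjoint horoball neighborhoods of the cusps which meet these geodesic surfaces only in their ends. Let $F_0$ be the disjoint union of the truncated geodesic surfaces.

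For each $i$, choose coordinates in which the horoball is $\{t\ge1\}$, $\gamma_i$ is a real translation, and $\delta_i$ is a translation with imaginary part $b_i>0$. The two ends entering this cusp lift to the vertical planes $y\in b_i\mathbb Z$ and $y\in d_i+b_i\mathbb Z$, for some $d_i$. For a large integer $m$, define $h=h_i(m)$ by
$$2\omega h=d_i+mb_i .$$
Fix a smooth function $\beta(t)\in[0,1]$, equal to $0$ for $t\le2$ and to $1$ for $t\ge3$. In both legs of $\mathcal C_h\cap\{t\ge1\}$, replace $hY(t/h)$ by $\beta(t)hY(t/h)$. The quotient of the modified arch by $\gamma_i$ is an annulus which joins two boundary curves of $F_0$ smoothly. Together with $F_0$, these annuli define an immersion $u_m:S\to M_\infty$. Let $\rho_m:\pi_1(S)\to\Gamma_\infty$ be the induced homomorphism. We choose the lift of $u_m$ to contain the arch in the first horoball, so that $\rho_m(c)=\gamma_1$ for an element $c$ representing $c_1$.

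\begin{lem}\label{wrap}
For large $m$ there is a $\rho_m$-equivariant strictly stable minimal immersion $f_m:\wt S\to\Hy$ such that:
\begin{enumerate}
\item $\kappa(f_m)\to1$;
\item $\area(f_m)<4\pi(g-1)$ and $\area(f_m)\to4\pi(g-1)$;
\item $f_m$ and $\delta_1^{\,j}\circ f_m$ have a transverse intersection, where $j=\lfloor m/2\rfloor$.
\end{enumerate}
\end{lem}

\begin{proof}
On $1\le t\le3$, the function $hY(t/h)$ and each of its derivatives are $O(m^{-2})$. Outside this range $u_m$ is totally geodesic or part of a parabolic catenoid. So the second fundamental form of $u_m$ and its derivatives are uniformly bounded, and the mean curvature is $O(m^{-2})$ in $C^1$.

Let $\psi_m=1+\beta(t)t^2/h^2$ on the annuli and $\psi_m=1$ on $F_0$. Then $L\psi_m\ge52/27$ where $t\ge3$, by \eqref{super}, and $L\psi_m=2+O(m^{-2})$ elsewhere. Lemma \ref{pert} now gives $f_m$. Since $\kappa(u_m)=1$ for large $m$, we have (1).

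By the Gauss equation and the Gauss--Bonnet theorem, an equivariant immersion has area $4\pi(g-1)+\int_S\det A$. If $\gamma_i$ translates by $a_i$, then the integral of $k^2$ over $\mathcal C_h/\langle\gamma_i\rangle$ equals $2|a_i|\omega/h$. Hence the areas of $u_m$, and so those of $f_m$, tend to $4\pi(g-1)$. The inequality in (2) is strict because $f_m$ is minimal and not totally geodesic.

For (3), rescale the coordinates of the first cusp by $1/h$. The imaginary part of $\delta_1^{\,j}$ becomes $jb_1/h$, which tends to $\omega$. So the relevant parts of $f_m$ and $\delta_1^{\,j}\circ f_m$ converge, in $C^1$ on compact sets, to $\mathcal C_1$ and its translate by $i\omega$. The second leg of the former crosses the first leg of the latter transversely, along the line $y=3\omega/2$, $Y(t)=\omega/2$.
\end{proof}

\subsection{Proof of Proposition \ref{fiber}}

By Lemma \ref{wrap} we can fix $r$ values of $m$ for which the $f_m$ have different areas, satisfy (3), and have $\kappa(f_m)<1+\eps$. For each of them $\chi_n\circ\rho_m\to\rho_m$ as $n\to\infty$. Lemma \ref{open} gives $(\chi_n\circ\rho_m)$-equivariant strictly stable minimal immersions $f_{m,n}\to f_m$. For large $n$ these again have different areas and $\kappa<1+\eps$.

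Transverse intersections persist under small perturbations. Using \eqref{fill}, we obtain points $z_n,z_n'\in\wt S$ with
$$f_{m,n}(z_n)=\chi_n(\delta_1)^{j}f_{m,n}(z_n')=\chi_n(\gamma_1)^{nj}f_{m,n}(z_n')=f_{m,n}(c^{nj}z_n'),$$
where the tangent planes at $z_n$ and $c^{nj}z'_n$ are different. So $f_{m,n}$ has a transverse double point.

It remains to identify $\chi_n\circ\rho_m$. View $u_m$ as a map into $M_n$. After a homotopy it agrees with the inclusion of the fiber on $F_0$, and it sends the $i$th annulus into the $i$th solid torus. The fundamental group of that solid torus is generated by $\gamma_i$. So on this annulus the two maps differ, up to homotopy relative to the boundary, by precomposition with a power of the Dehn twist. Thus $\chi_n\circ\rho_m$ is the fiber representation of $M_n$ composed with an automorphism of $\pi_1(S)$. After reparametrization, all $r$ immersions $f_{m,n}$ are equivariant for the fiber representation itself. \qed

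\section{Corollaries}

\begin{thm}\label{disc}
For every $\eps>0$ there is a complete stable minimal disc in $\Hy$ with $\kappa<1+\eps$ which is not embedded, and whose parametrization extends at infinity to a homeomorphism onto a quasicircle.
\end{thm}

\begin{proof}
Take $\wt f$ for a surface $f$ from Theorem \ref{genus}. It is an equivariant quasi-isometry onto its image, so it extends to a homeomorphism from $\partial\wt S$ to the limit set. The first eigenfunction of $L$ lifts to a positive supersolution on $\wt S$, so $\wt f$ is stable.
\end{proof}

\begin{thm}\label{random}
Let $w_n$ be the simple random walk on the mapping class group of $S$ for a finite symmetric generating set, and let $r\ge1$. With probability tending to $1$, the mapping torus of $w_n$ is hyperbolic, and its fiber is homotopic to at least $r$ different self-crossing strictly stable minimal surfaces.
\end{thm}

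\begin{proof}
Let $\mathcal E$ be the space of ending laminations, which is the Gromov boundary of the curve complex \cite{Kl}. The end invariants give an equivariant homeomorphism from the space of doubly degenerate surface groups onto the space of pairs of distinct points of $\mathcal E$; see \cite[Theorem 6.5]{LS}. The fiber group of a pseudo-Anosov map corresponds to its pair of fixed points. So $\mathcal U$ determines an open, invariant set $\mathcal V$ of pairs. It is symmetric, and it is non-empty by Proposition \ref{fiber}. We must show that with probability tending to $1$, the element $w_n$ is pseudo-Anosov with its pair of fixed points in $\mathcal V$.

Let $(s_i)_{i\in\mathbb Z}$ be independent steps of the walk, and let $o$ be a vertex of the curve complex. By Maher and Tiozzo \cite[Theorem 1.1]{MT}, the limits
$$\xi^+=\lim s_1s_2\cdots s_n\,o,\qquad \xi^-=\lim s_0^{-1}s_{-1}^{-1}\cdots s_{-n}^{-1}\,o$$
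exist in $\mathcal E$ almost surely. They are independent. Their law has full support, because its support is invariant and the action on $\mathcal E$ is minimal. So the event $(\xi^+,\xi^-)\in\mathcal V$ has positive probability. Shifting the sequence replaces $\xi^\pm$ by $s_1^{-1}\xi^\pm$, which does not affect this event. By ergodicity of the shift, its probability is $1$.

Put $l=\lfloor n/2\rfloor$ and $v_n=s_1\cdots s_l\cdot s_{l-n+1}\cdots s_0$. The pair $(s_1\cdots s_l,v_n)$ has the same law as $(w_l,w_n)$, and the Gromov product of $w_lo$ and $w_no$ at $o$ tends to infinity almost surely. Hence $v_no\to\xi^+$ in probability. In the same way $v_n^{-1}o\to\xi^-$ in probability. Along any subsequence on which both limits hold, $\xi^+\ne\xi^-$ implies that $v_n$ is eventually loxodromic, hence pseudo-Anosov, with fixed points tending to $\xi^\pm$. Since $\mathcal V$ is open and $v_n$ has the law of $w_n$, the theorem follows.
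\end{proof}

\end{document}
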